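\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of Liu's characterization of Hermitian symmetric spaces of tube type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Y.~Liu showed that irreducible Hermitian symmetric spaces of tube type are the only smooth projective varieties of Picard number one on which two general points are the source and the sink of a $\BC^*$-action with tangent weights $1$ and $-1$. We reprove this by a short induction on the dimension. Homogeneity is deduced from the Bia\l ynicki-Birula decomposition and basic facts on linear algebraic groups, without varieties of minimal rational tangents and without any case analysis.
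\end{abstract}

\section{Introduction}

\subsection{Main result}
A torus action on a projective manifold is strongly constrained by its weights at the fixed points, and one may ask when these weights determine the manifold. A $\BC^*$-action is \emph{equalized} if all its tangent weights at fixed points belong to $\{-1,0,1\}$. It is \emph{of Euler type} at a fixed point $x$ if each $t\in\BC^*$ acts on $T_xX$ as multiplication by $t$. Equalized actions with isolated source and sink were investigated in \cite{RW,ORSW1,ORSW2}. In the homogeneous case the outcome is the following list, which we quote as background.

\begin{thm}[\cite{ORSW2}]\label{list}
The rational homogeneous spaces of Picard number one carrying an equalized $\BC^*$-action with isolated source and sink are the quadrics $\mathbb{Q}^m$ $(m\neq2)$, the Grassmannians $Gr(m,2m)$, the Lagrangian Grassmannians $Lag(m,2m)$, the spinor varieties $\mathbb{S}_{2m}$, and $E_7/P_7$.
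\end{thm}

This is also the list of compact irreducible Hermitian symmetric spaces (IHSS) of tube type, that is, of those whose noncompact dual is a tube domain over a symmetric cone \cite{FK}. Liu found a characterization of these spaces in which homogeneity is not assumed. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.2]{Liu}}]\label{main}
For a smooth projective variety $X$ of Picard number one, the following are equivalent.
\begin{enumerate}
\item $X$ is an IHSS of tube type.
\item For every $(x,y)$ in some dense open subset of $X\times X$, there is a $\BC^*$-action on $X$ of Euler type at $x$ whose inverse is of Euler type at $y$.
\end{enumerate}
\end{thm}

Related characterizations were obtained by Occhetta and Sol\'a Conde \cite{OS}, who assume an unsplit covering family of free rational curves, and by Ding and Luo \cite{DL}, who treat Euler-symmetric varieties generated by one polynomial.

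\subsection{Outline of the proof}
The proof in \cite{Liu} studies the variety of minimal rational tangents of $X$. Using \cite{FH20,HM05}, it computes the prolongation of this variety. It then invokes the Fu--Hwang classification of varieties with nonzero prolongation \cite{FH12,FH18}, excludes the unwanted cases one at a time, and recovers $X$ by the Cartan--Fubini extension theorem \cite{HM01}. We replace all these steps by a direct proof of the following statement.

\begin{thm}\label{key}
Let $X$ be a smooth projective variety of Picard number one, acted on by a connected linear algebraic group $G$ with an open orbit $\Omega$. Let $\lambda:\BC^*\to G$ be a cocharacter and let $x,y\in\Omega$. If $\lambda$ is of Euler type at $x$ and $\lambda^{-1}$ is of Euler type at $y$, then $\Omega=X$.
\end{thm}

For reductive $G$ this is immediate, because the stabilizer of $x$ is parabolic. Otherwise the unipotent radical provides a nonzero vector field $\xi$ which is constant on the open cell centred at $x$. The complement $D$ of this cell is swept out by smaller varieties which again satisfy the hypotheses of the theorem. By induction they lie in $\Omega$. Since they are complete and unipotent orbits are affine, $\xi$ vanishes on $D$. This forces the general $\lambda$-orbit to have degree at most two, and then every fixed point of $\lambda$ is seen to lie in $\Omega$.

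Several ingredients come from earlier work. The passage from Euler actions to translations is due to Fu and Hwang \cite{FH20}. The two opposite groups of translations and the irreducibility of $D$ are used in \cite{Liu}. The fixed component with dense cell in $D$, the Picard groups of extremal components and the degree formula \eqref{degree} are familiar from \cite{BWW,RW,ORSW1}. Passing to extremal fixed components is a basic method of \cite{BWW}, and a recent induction of this kind in Picard number one appears in \cite{GH}. Lemma \ref{vanish} could also be deduced from the Mori--Sumihiro theorem on vector fields vanishing on an ample divisor \cite{MS}. We prove everything we need from these sources. What we add is the inductive step, Lemma \ref{smaller}, and its use against the unipotent radical.

Section 2 describes the translations and their orbits, Section 3 proves Theorem \ref{key}, and Section 4 deduces Theorem \ref{main}.

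\subsection*{Notations}
Varieties are complex and irreducible, and $n=\dim X\geq 1$. For facts on linear algebraic groups we refer to \cite{Bo}. When $G$ acts faithfully on $X$, we regard $\fg=\Lie(G)$ as a space of vector fields on $X$. This respects brackets up to sign.

\section{From $\BC^*$-actions to translations}

Let $\BC^*$ act on a smooth projective variety $X$. At a fixed point $p$, write $T_pX=T_p^-\oplus T_p^0\oplus T_p^+$ according to the sign of the weights. For a set $S$ of fixed points, put
\[
C^+(S)=\{q\in X:\lim_{t\to0}t\cdot q\in S\},\qquad C^-(S)=\{q\in X:\lim_{t\to\infty}t\cdot q\in S\}.
\]

\begin{thm}[Bia\l ynicki-Birula \cite{BB}]\label{BB}
Each connected component $Y$ of the fixed locus is smooth. The sets $C^\pm(Y)$ are smooth and locally closed, and the limit maps $C^\pm(Y)\to Y$ are locally trivial algebraic fibrations. For $p\in Y$, the fibre $C^\pm(p)$ is equivariantly isomorphic to $T_p^\pm$, and
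\[
T_pY=T_p^0,\qquad T_pC^\pm(p)=T_p^\pm,\qquad T_pC^\pm(Y)=T_p^0\oplus T_p^\pm .
\]
\end{thm}

The cells $C^+(Y)$ partition $X$. So exactly one component $Y$, the \emph{source}, has $T_p^-=0$ at its points, and its cell is open. The \emph{sink} is the source of the inverse action. If the action is of Euler type at $x$, then $\{x\}$ is the source, and we identify the open cell $C^+(x)$ with $\BC^n$, on which $\BC^*$ acts by scalar multiplication.

\begin{lem}\label{pic}
Suppose that $X$ has Picard number one and carries a $\BC^*$-action of Euler type at $x$.
\begin{enumerate}
\item $D=X\setminus C^+(x)$ is a prime divisor, and it is the ample generator of $\Pic(X)\cong\BZ$.
\item The source of any $\BC^*$-action on $X$ is a point or has Picard number one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As the complement of an affine open set, $D$ has pure codimension one. Since $\BC^n$ has trivial class group and only constant units, the components of $D$ form a basis of $\Pic(X)$. Hence there is just one component. It is effective, and therefore ample.

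(2) Let $Y$ be the source. The restriction $\Pic(X)\to\Pic(C^+(Y))$ is onto because $C^+(Y)$ is open in the smooth variety $X$. The restriction $\Pic(C^+(Y))\to\Pic(Y)$ is onto because $Y$ is a retract of $C^+(Y)$. So $\Pic(Y)$ is cyclic.
\end{proof}

From here to the end of Section 3, we let $(X,G,\lambda,x,y)$ be as in Theorem \ref{key}, with $G$ acting faithfully. Weights, fixed points and cells refer to $\lambda$ unless we say otherwise. We keep the notation $D=X\setminus C^+(x)$. Since $\Omega$ is open and invariant, it contains $C^+(x)$ and $C^-(y)$. A vector field $\xi$ has \emph{weight} $k$ if $\lambda(t)_*\xi=t^k\xi$, and $\fg_k\subset\fg$ denotes the subspace of weight $k$.

\begin{lem}\label{grading}
Every vector field on $X$ restricts to a polynomial field of degree at most two on $C^+(x)$. Moreover $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and $\fg_1$ restricts to the space of all constant fields on $C^+(x)$. The isotropy algebras of $x$ and $y$ are $\fg_{-1}\oplus\fg_0$ and $\fg_0\oplus\fg_1$ respectively.
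\end{lem}

\begin{proof}
The space $H^0(X,TX)$ is the sum of its weight spaces. A nonzero field of weight $k$ is homogeneous of degree $1-k$ on $C^+(x)\cong\BC^n$, and of degree $1+k$ on $C^-(y)\cong\BC^n$. Thus $|k|\leq1$. On $C^+(x)$, fields of weight $1$ are constant, and fields of weight $0$ or $-1$ vanish at $x$. The evaluation $\fg\to T_xX$ is onto since $x\in\Omega$, so all constant fields occur in $\fg_1$. The same argument applies at $y$.
\end{proof}

Thus $A=\exp(\fg_1)\subset G$ is a commutative group acting on $C^+(x)$ by translations. It is transitive on certain other cells as well.

\begin{prop}\label{translate}
Let $p$ be a fixed point such that $C^-(p)$ meets $C^+(x)$. Then $C^+(p)=A\cdot p$. If in addition $C^+(p)$ meets $C^-(y)$, then $p\in\Omega$.
\end{prop}

\begin{proof}
The point $p$ has an invariant affine open neighbourhood \cite{Su}. On it, choose regular functions $z_1,\dots,z_n$ which are local coordinates centred at $p$ and satisfy $z_j(t\cdot q)=t^{m_j}z_j(q)$. The $m_j$ are the weights of $T_pX$. Take $q\in C^-(p)\cap C^+(x)$. After moving $q$ along its orbit towards $p$, we may assume that the $dz_j$ are independent at $q$. For $\xi\in\fg_1$ we have
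\[
(\xi z_j)(t\cdot q)=t^{m_j-1}(\xi z_j)(q).
\]
As $t\to\infty$, the left side has the finite limit $(\xi z_j)(p)$. If $m_j\geq1$, both sides must therefore be constant in $t$, so $(\xi z_j)(p)=(\xi z_j)(q)$. By Lemma \ref{grading}, the vectors $\xi(q)$ fill $T_qX$. Hence the evaluation $\fg_1\to T_p^+$ is onto.

The map $\varphi(\xi)=\exp(\xi)\cdot p$ on $\fg_1$ satisfies $t\cdot\varphi(\xi)=\varphi(t\xi)$. Its image $A\cdot p$ is thus an invariant subset of $C^+(p)$. We have just shown that $\varphi:\fg_1\to C^+(p)$ is a submersion at $0$. So the image contains an analytic neighbourhood of $p$ in $C^+(p)$, and by invariance it equals $C^+(p)$. The last assertion follows because $C^-(y)\subset\Omega$.
\end{proof}

\section{Homogeneity}

\subsection{Subvarieties of the boundary}
We first show that the hypotheses of Theorem \ref{key} reappear in lower dimension.

\begin{lem}\label{smaller}
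A general point $q\in D$ lies on an $A$-stable closed subvariety $Z\subset D$ containing $y$, with the following property. Either $Z=\{y\}$, or there are a point $p\in Z$ and a connected closed subgroup $H\subset G$, containing $\lambda(\BC^*)$ and preserving $Z$, such that $(Z,H,\lambda,p,y)$ satisfies the hypotheses of Theorem \ref{key}.
\end{lem}

\begin{proof}
The prime divisor $D$ is a finite union of cells, so one cell $C^+(Y)$ is dense and open in $D$. The open set $C^-(y)$ meets $D$, because $y\in D$. Hence $C^+(Y)\cap C^-(y)$ is dense and open in $D$. Take $q$ in this set, and put
\[
p=\lim_{t\to0}t\cdot q,\qquad Z=\overline{C^+(p)}\subset D .
\]
Then $Z$ contains $q$ and $y=\lim_{t\to\infty}t\cdot q$. Near $p$ we have $D=C^+(Y)$, so $C^-(p)$ is a curve transverse to $D$ at $p$. In particular it meets $C^+(x)$. By Proposition \ref{translate}, $Z$ is $A$-stable and $p\in\Omega$. Assume from now on that $Z\neq\{y\}$.

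As $p\in G\cdot x$, some conjugate $\nu$ of $\lambda$ is of Euler type at $p$. Conjugating $\nu$ within the stabilizer $G_p$ preserves this property. We may thus assume that $\nu$ and $\lambda$ take values in the same maximal torus of $G_p$. Put $\mu=\nu\lambda^{-1}$. Since $T_pX$ is a quotient of $\fg$, the weights of $\lambda$ on $T_p^-,T_p^0,T_p^+$ are $-1,0,1$. So the weights of $\mu$ on these spaces are $2,1,0$.

It follows that $p$ lies on the source $Z'$ of $\mu$, and that $T_pZ'=T_p^+$. The smooth variety $Z'$ is $\lambda$-stable, and $\lambda$ acts on it with Euler type at $p$. Thus a dense open subset of $Z'$ lies in $C^+(p)$, and comparing dimensions gives $Z'=Z$. By Lemma \ref{pic}(2), $Z$ is smooth of Picard number one.

Let $H$ be the identity component of the centralizer of $\mu$ in $G$. It contains $\lambda(\BC^*)$ and preserves $Z$. For $z\in Z\cap\Omega$, taking $\mu$-invariants in the surjection $\fg\to T_zX$ gives a surjection $\Lie(H)\to T_zZ$. So $p$ and $y$ both lie in the open $H$-orbit of $Z$. Finally, $\lambda^{-1}$ is of Euler type at $y$ on $Z$, since it is so on $X$.
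\end{proof}

\subsection{Vector fields vanishing on the boundary}

\begin{lem}\label{vanish}
If a nonzero $\xi\in\fg_1$ vanishes on $D$, then $\Omega=X$.
\end{lem}

\begin{proof}
By Lemma \ref{pic}(1), applied to $\lambda$ and to $\lambda^{-1}$, the divisor $D'=X\setminus C^-(y)$ is linearly equivalent to $D$. Write $D'-D=\operatorname{div}(f)$. On $C^+(x)$ the function $f$ is a polynomial with invariant divisor, so it is homogeneous, say of degree $r$. Since $\xi$ vanishes on $D$, the field $f\xi$ is regular on $X$. Lemma \ref{grading} gives $r\leq2$.

Linearize the ample bundle $L=\CO_X(D')$, and let $w(p)\in\BZ$ be its weight at a fixed point $p$. For a non-fixed point $q$, the map $t\mapsto t\cdot q$ extends to $\psi:\BP^1\to X$. The degree of an equivariant line bundle on $\BP^1$ is the difference of its weights at $0$ and $\infty$. Thus
\begin{equation}\label{degree}
w(\psi(0))-w(\psi(\infty))=\deg\psi^*L>0 .
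\end{equation}
For $q\in C^+(x)\cap C^-(y)$, the divisor $\psi^*D'$ is supported at $0$, where its equation is $f(t\cdot q)=t^rf(q)$. Hence $w(x)-w(y)=r\leq2$.

Every fixed point $p\neq x$ has $T_p^-\neq0$, so it is the limit at $\infty$ of a nontrivial orbit. Likewise every fixed point $p\neq y$ is the limit at $0$ of a nontrivial orbit. By \eqref{degree}, $w$ attains its maximum only at $x$ and its minimum only at $y$. So all other fixed points $p$ have the same weight $w(p)=w(x)-1=w(y)+1$. For such $p$, \eqref{degree} shows that a nontrivial orbit ending at $p$ starts at $x$, and that one starting at $p$ ends at $y$. Thus $p\in\Omega$ by Proposition \ref{translate}.

The closed invariant set $X\setminus\Omega$ therefore contains no fixed point, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We argue by induction on $n$. Dividing $G$ by the kernel of the action, we may assume that it acts faithfully. If $G$ is reductive, the isotropy algebra $\fg_{-1}\oplus\fg_0$ of $x$ is parabolic. Then $\Omega$ is complete and equals $X$.

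Suppose that the unipotent radical $U$ of $G$ is nontrivial. The ideal $\Lie(U)$ is stable under brackets with $\fg_1$, that is, under partial differentiation on $C^+(x)=\BC^n$. Differentiating a nonzero element sufficiently often, we obtain a nonzero $\xi\in\Lie(U)\cap\fg_1$.

Let $q\in D$ be general, and let $Z$ be as in Lemma \ref{smaller}. Either $Z=\{y\}$, or $Z=H\cdot y$ by induction. In both cases $Z\subset\Omega$. Since $U$ is normal, its orbits in $\Omega$ all have the same dimension, so they are closed in $\Omega$. Since $U$ is unipotent, they are affine. Hence $Z\cap(U\cdot q)$ is both complete and affine, and so it is finite. It contains the connected set $\exp(\BC\xi)\cdot q$, because $Z$ is $A$-stable. Therefore $\xi(q)=0$.

Thus $\xi$ vanishes on $D$, and Lemma \ref{vanish} gives $\Omega=X$.
\end{proof}

\section{Proof of the main result}

We recall the standard description of IHSS \cite{He,RRS}. They are the varieties $G/P_\alpha$, where $G$ is simple adjoint and $P_\alpha$ is a maximal parabolic subgroup with abelian unipotent radical. Equivalently, the simple root $\alpha$ has coefficient one in the highest root. In the numbering of \cite{Bou}, the possibilities are
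\[
(A_m,\alpha_i),\quad (B_m,\alpha_1),\quad (C_m,\alpha_m),\quad (D_m,\alpha_1),\quad (D_m,\alpha_{m-1}\text{ or }\alpha_m),\quad (E_6,\alpha_1\text{ or }\alpha_6),\quad (E_7,\alpha_7).
\]
The group $P_\alpha$ is conjugate to its opposite exactly when $-w_0(\alpha)=\alpha$, where $w_0$ is the longest element of the Weyl group. Now $-w_0$ is the diagram flip in types $A_m$, $D_{2k+1}$ and $E_6$, and is the identity otherwise. The pairs that remain are precisely those giving the spaces of tube type listed in the introduction. Thus:
\begin{equation}\label{tube}
\text{an IHSS $G/P_\alpha$ is of tube type if and only if $P_\alpha$ is conjugate to its opposite.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Write $X=G/P_\alpha$ as above. The fundamental coweight $\lambda$ attached to $\alpha$ defines a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$. By \eqref{tube}, there are points $x,y\in X$ with isotropy algebras $\fg_{-1}\oplus\fg_0$ and $\fg_0\oplus\fg_1$. Then $T_xX\cong\fg_1$ and $T_yX\cong\fg_{-1}$, so $\lambda$ is of Euler type at $x$ and $\lambda^{-1}$ is of Euler type at $y$. The $G$-orbit of $(x,y)$ has dimension $\dim\fg/\fg_0=2n$, so it is open in $X\times X$. For a pair $(gx,gy)$ in this orbit, the action $g\lambda g^{-1}$ has the required property.

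$(2)\Rightarrow(1)$. By Lemma \ref{pic}(1), $\Pic(X)\cong\BZ$. So $G=\Aut^0(X)$ preserves the class of a very ample line bundle, and is a linear algebraic group. The points whose $G$-orbit has maximal dimension form a dense open subset of $X$. Choose a pair $(x,y)$ as in (2) with both points in this subset, and let $\lambda:\BC^*\to G$ be the corresponding action.

For $q\in C^+(x)$ we have $x\in\overline{G\cdot q}$. The orbits in the boundary of $G\cdot q$ have smaller dimension than $G\cdot q$, so $x\in G\cdot q$ by maximality. Hence $G\cdot x$ contains $C^+(x)$ and is open. In the same way $G\cdot y$ is open. By Theorem \ref{key}, $G$ is transitive on $X$.

The radical of $G$ has a fixed point by Borel's theorem. Being normal, it acts trivially, so $G$ is semisimple. Thus $X=G/P$ with $P=G_x$ parabolic. Since the action is faithful and the Picard number is one, $G$ is simple adjoint and $P$ is maximal. By Lemma \ref{grading}, $\Lie(P)=\fg_{-1}\oplus\fg_0$. Its nilradical $\fg_{-1}$ is abelian because $\fg_{-2}=0$, so $X$ is an IHSS. The same lemma shows that the conjugate $G_y$ of $P$ is opposite to $P$. By \eqref{tube}, $X$ is of tube type.
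\end{proof}

\begin{remark}
Nothing changes if, in (2), we only require $\BC^*$ to act on each of $T_xX$ and $T_yX$ through a nontrivial character. Indeed, we may assume $x\neq y$ and, after inverting the action, that the weight $k$ at $x$ is positive. By Theorem \ref{BB}, the kernel of the action consists of the $k$-th roots of unity. After dividing by it, the action is faithful with weight $1$ at $x$. Its weight at $y$ is then $\pm1$, and it is $-1$ because the source is unique.
\end{remark}

\end{document}
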